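\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\AOC}{\ensuremath{\mathsf{AOC}}}
\newcommand{\ASG}{\textsc{ASG}}
\newcommand{\ASGk}{\textsc{ASGk}}
\newcommand{\mink}{\textsc{minASGk}}
\newcommand{\maxk}{\textsc{maxASGk}}
\newcommand{\minu}{\textsc{minASGu}}
\newcommand{\maxu}{\textsc{maxASGu}}
\newcommand{\VC}{\textsc{Vertex Cover}}
\newcommand{\CF}{\textsc{Cycle Finding}}
\newcommand{\DS}{\textsc{Dominating Set}}
\newcommand{\SC}{\textsc{Set Cover}}
\newcommand{\IS}{\textsc{Independent Set}}
\newcommand{\DPA}{\textsc{Disjoint Path Allocation}}
\newcommand{\no}[1]{|#1|_1}
\newcommand{\nz}[1]{|#1|_0}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\tE}{\widetilde{\mathbb E}}
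\newcommand{\tP}{\widetilde P}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\bin}{bin}

\title{The Logarithmic Term in the Advice Complexity\\ of Hard Online Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boyar, Favrholdt, Kudahl and Mikkelsen proved that every \AOC-complete online
problem has advice complexity $B(n,c)\pm O(\log n)$, where
$B(n,c)=n\log(1+(c-1)^{c-1}/c^c)$ and $c$ is the competitive ratio. We study
the logarithmic term for every fixed $c>1$.

For asymmetric string guessing with known history, we find the advice
complexity up to a constant number of bits. It is
$B(n,c)+\frac12\log n\pm O(1)$ for the minimization version and
$B(n,c)+\nu(c)\log n\pm O(1)$ for the maximization version, where $\nu(c)$ is
an explicit number strictly between $0$ and $\frac12$. Thus, the complete
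problems are not equally hard at this precision.

For online vertex cover, cycle finding and independent set, we show that the
advice complexity is $B(n,c)+\frac12\log n\pm O(\log\log n)$. For dominating
set, set cover and disjoint path allocation, we improve both bounds but do not
determine the coefficient of $\log n$.
\end{abstract}

\section{Introduction}

In an online problem, requests are revealed one at a time, and each must be
answered for good before the next is seen. For problems such as independent
set, this rules out any reasonable competitive ratio, and one may ask how much
information about the future it takes to obtain one. Boyar, Favrholdt, Kudahl
and Mikkelsen~\cite{BFKM} answered the question for a whole class of problems,
\AOC. For asymmetric string guessing and six natural problems, they showed that
ratio $c$ on inputs of length $n$ takes $B(n,c)\pm O(\log n)$ bits, where
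\[
B(n,c)=n\log\Bigl(1+\frac{(c-1)^{c-1}}{c^c}\Bigr).
\]
The linear term is therefore settled, and it is common to all these problems.
This paper concerns the next term, which turns out to depend on the problem.

\subsection{Advice Complexity}

We use the tape model of~\cite{BKKKM}. An oracle that sees the whole input
writes an infinite bit string, from which a deterministic online algorithm may
read at any time.

\begin{definition}
An algorithm is \emph{$c$-competitive} if, for some constant $\alpha$ and all
inputs, $\textsc{Alg}\le c\cdot\textsc{Opt}+\alpha$ (minimization) or
$\textsc{Opt}\le c\cdot\textsc{Alg}+\alpha$ (maximization). It is
\emph{strictly} $c$-competitive if one can take $\alpha=0$. The \emph{advice
complexity} $f(n,c)$ of a problem is the least $b$ such that some strictly
$c$-competitive algorithm reads at most $b$ bits on every input of length at
most $n$.
\end{definition}

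The minimum is taken separately for each $n$. Thus, the algorithm may depend on
$n$, although it is not told the actual input length. If one algorithm must
work for all $n$, our lower bounds still hold, and our upper bounds grow by at
most the $\log n+O(\log\log n)$ bits needed to encode $n$.

\subsection{String guessing}

In \emph{asymmetric string guessing} (\ASG), there is a secret string
$x\in\{0,1\}^n$, and the algorithm outputs one bit $y_i$ in each of $n$ rounds.
The output $y$ is \emph{feasible} if $x_i\le y_i$ for all $i$, written
$x\sq y$. The goal is to minimize the number $\no y$ of ones or to maximize the
number $\nz y$ of zeros. With \emph{known history} (\mink\ and \maxk, together
\ASGk), $x_i$ is revealed after round $i$. With \emph{unknown history} (\minu\
and \maxu), nothing is revealed until the end.

\subsection{Problems}

A problem in \AOC\ also asks for one bit per request. A feasible output has
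cost $\no y$ or profit $\nz y$, and if $x$ is an optimal output, then every $y$
with $x\sq y$ is feasible. We fix one optimal output for each input and call it
the \emph{target}. The problem is \AOC-\emph{complete} if it requires
$B(n,c)-O(\log n)$ bits for all $c>1$. The four versions of \ASG\ and the
following online problems are complete~\cite{BFKM}. In the graph problems, each
vertex arrives with its edges to earlier vertices.

\begin{itemize}
\item \VC, \DS\ and \CF: accept as few vertices as possible so that they form a
vertex cover, form a dominating set, or induce a subgraph with a cycle. In the
last case, the graph is promised to contain a cycle.
\item \SC: subsets of a known universe arrive; cover the universe with as few
of them as possible.
\item \IS: accept as many pairwise non-adjacent vertices as possible.
\item \DPA: subpaths of a known path arrive; accept as many edge-disjoint ones
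as possible.
\end{itemize}
Accepting corresponds to the answer $1$ in the minimization problems and to the
answer $0$ in the maximization problems.

\subsection{Preliminaries}

Throughout, $c>1$ is fixed, $n$ is large, and $\log$ is binary. The letters $C$
and $\gamma$ denote positive constants that may change from line to line. They,
and the constants in $O(\cdot)$, depend only on $c$ and, in lower bounds, on
$\alpha$.

Let $\bin(a;m,q)=\binom maq^a(1-q)^{m-a}$. For $q$ bounded away from $0$ and
$1$, Stirling's formula gives $\bin(a;m,q)\le Cm^{-1/2}e^{-(a-qm)^2/m}$. It also
gives the de Moivre--Laplace theorem: $\bin(a;m,q)$ is asymptotic to the
corresponding normal density when $|a-qm|=o(m^{2/3})$. By Azuma's inequality, a
martingale with increments bounded by $d_1,d_2,\dots$ ever moves by $t$ or more
with probability at most $2\exp(-t^2/(2\sum d_i^2))$. By Chernoff's inequality,
a sum of independent variables in $[0,\beta]$ with total mean $Z$ is below $Z-t$
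with probability at most $\exp(-t^2/(2\beta Z))$.

A \emph{strategy} is a deterministic online algorithm without advice. A family
of strategies \emph{serves} a set of inputs if some member is strictly
$c$-competitive on each of them.

\begin{remark}\label{rem:family}
An algorithm reading $b$ bits yields a family of $2^b$ strategies. Conversely,
let $g\ge1$ be non-decreasing, and suppose that, for each $n$, a family of
$O(2^{B(n,c)}g(n))$ strategies serves the inputs of length exactly $n$. The
union over all lengths up to $n$ has the same order of size, since $2^{B(n,c)}$
grows geometrically. Hence $f(n,c)\le B(n,c)+\log g(n)+O(1)$; one extra bit
flags longer inputs.
\end{remark}

\begin{remark}\label{rem:sample}
If a randomized algorithm is strictly $c$-competitive with probability at least
$\delta$ on each of $M$ inputs, then $\lceil\delta^{-1}\ln(2M)\rceil$ strategies
serve them all. This follows from independent sampling and a union bound.
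\end{remark}

\subsection{Our contribution}

Define
\begin{equation}\label{eq:nu}
\eta=1-\frac1c+\frac1c\Bigl(1-\frac1c\Bigr)^{c},
\qquad
\nu=\nu(c)=\frac12\cdot\frac{1-\sqrt\eta}{1+\sqrt\eta}.
\end{equation}
Then $0<\nu<\frac12$. The coefficient $\nu$ tends to $\frac12$ as $c\to1$ and to
$0$ as $c\to\infty$, and $\nu(2)\approx0.058$. In Section~\ref{sec:asg}, we prove
that
\[
f(n,c)=
\begin{cases}
B(n,c)+\frac12\log n\pm O(1)&\text{for \mink},\\[2pt]
B(n,c)+\nu(c)\log n\pm O(1)&\text{for \maxk}.
\end{cases}
\]
In Section~\ref{sec:aoc}, we prove that
\[
f(n,c)=B(n,c)+\tfrac12\log n\pm O(\log\log n)
\]
for \VC, \CF\ and \IS. For the other problems, we do not find the coefficient
of $\log n$. We place it in $[\nu,\frac12]$ for \DPA, and in $[\frac12,\frac32]$
for \DS, \SC, \minu\ and \maxu. All our lower bounds also hold for non-strict
competitiveness. Theorem~\ref{thm:summary} collects the results.

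\subsubsection{Discussion of results}

The following picture guides the proofs. The output must end with an objective
value within $O(1)$ of what the ratio $c$ allows. If it does worse, it fails,
and if it does much better, it wastes advice. After a change of measure, this
asks a random walk to end near $0$.

For minimization, the walk is a martingale whatever the algorithm does. Hitting
$0$ then costs a factor $\sqrt n$, or $\frac12\log n$ bits. For maximization, an
algorithm that knows the history can influence the drift of the walk. The
adversary responds by making the fluctuations of $x$ smaller than those of a
random string, and $\nu$ is the value of this contest.

In \IS, the adversary has an additional move: it can spoil vertices long after
they arrive. This takes away the benefit of steering. As a result, \IS\ is
harder than \maxk, the problem used in~\cite{BFKM} to prove it complete.

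\subsubsection{Comparison with previous results}

For \IS\ and \DPA, bounds of order $n/c$, up to a factor $\log c$, go back to
Halld\'orsson et al.~\cite{HIMT} and B\"ockenhauer et al.~\cite{BKKKM}. The best
bounds we know of, for all the problems above, are those of~\cite{BFKM}. Later
work on induced subgraph problems~\cite{KKKK} and weighted
problems~\cite{weighted} uses them with the same $O(\log n)$ error.

The lower bounds in~\cite{BFKM} fix the weight of $x$, and so cannot exceed
$B(n,c)+O(1)$. Ours treat about $\sqrt n$ weights at once. The upper bounds
in~\cite{BFKM} ignore the input, and that paper shows this to be optimal up to
$O(\log n)$ bits. Our results show that, for \maxk, reading the input saves
$\Theta(\log n)$ bits. Unlike~\cite{BFKM}, we do not let $c$ depend on $n$.

\subsection{Related work}

Random sampling of coverings is classical~\cite{ES}. Change of measure, and the
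$\frac12\log n$ term it produces, are familiar from lossy compression; see for
instance~\cite{Tan}. With known history, \ASG\ resembles a pathological liar
game. For the symmetric game with linearly many lies, Cooper and
Ellis~\cite{CE} come within a factor $O(\sqrt{\log\log n})$ of the sphere bound.

It is known that control can change the polynomial rate at which a walk hits a
point~\cite{GPZ,AZ}, although the control problem here is a different one. Our
adversary uses a drift of F\"ollmer type, cf.~\cite{EM}. The self-bounding step
in Theorem~\ref{thm:lower} follows an idea from proofs of the central limit
theorem~\cite{Bol}. Apart from the one in Theorem~\ref{thm:is}, our hard
instances are those of~\cite{HIMT,BKKKM,BFKM}, with small changes.

\section{Asymmetric String Guessing}

\subsection{The Margin of an Output}

For strings $x,y$ of equal length, define the \emph{margin}
\[
h=c\no x-\no y\quad\text{(minimization)},\qquad
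h=c\nz y-\nz x\quad\text{(maximization)}.
\]
It is a sum over the rounds, and $h_i$ denotes its value after $i$ rounds. We say
that $y$ \emph{wins} on $x$ if $x\sq y$ and $h\ge0$. For any problem in \AOC, an
output that wins on the target is strictly $c$-competitive.

Let
\[
\theta=\frac c{c-1},\qquad
\rho=\Bigl(1+\frac{(c-1)^{c-1}}{c^c}\Bigr)^{-1},\qquad
\tau=1-\rho .
\]
Then $2^{B(n,c)}=\rho^{-n}$, $c\tau=\rho\theta^{1-c}<1$, and
$\eta=1/(\theta\rho)$. The typical frequencies of ones in $x$ and in $y$ will be
\[
(\pi,p)=(\tau,\,c\tau)\quad\text{(minimization)},\qquad
(\pi,p)=(1-c\tau,\,\rho)\quad\text{(maximization)}.
\]
Put $r=\pi/p$ and $v=\pi(1-\pi)$. Let $P$ be the distribution under which the
$x_i$ are independent and equal to $1$ with probability $\pi$. If $x\sq y$ and
both have length $i$, then
\begin{equation}\label{eq:tilt}
P(x)=\rho^{\,i}\,\theta^{-h}\,r^{\no x}(1-r)^{\no y-\no x}.
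\end{equation}
Both sides are products over the rounds, and the three cases
$(x_j,y_j)=(0,0),(0,1),(1,1)$ are checked directly.

\subsection{Simple Algorithms}

Let $x\in\{0,1\}^m$ and $D=\no x-\pi m$. The largest weight of an output that
wins on $x$ is $k(x)=\min\{m,\lfloor c\no x\rfloor\}$ for minimization and
$k(x)=m-\lceil\nz x/c\rceil$ for maximization.

\begin{lemma}\label{lem:block}
A uniformly random string of weight $k(x)$ wins on $x$ with probability at least
$\gamma\rho^me^{\gamma D^2/m}$.
\end{lemma}

\begin{proof}
For minimization with $c\no x>m$, the probability is $1$, and $D^2/m\le m$.
Otherwise, it is $\binom ba/\binom ma$, where $(a,b)=(\no x,k(x))$ for
minimization and $(a,b)=(m-k(x),\nz x)$ for maximization. In both cases,
$0\le ca-b<c$, and $a-\tau m$ equals $D$ or $-D/c+O(1)$. The minimization case
of~\eqref{eq:tilt} gives
\[
\binom ba\Big/\binom ma=\rho^m\theta^{\,b-ca}\,
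\frac{\bin(a;b,1/c)}{\bin(a;m,\tau)} .
\]
The numerator is at least $\gamma m^{-1/2}$, and the denominator is at most
$Cm^{-1/2}e^{-(a-\tau m)^2/m}$.
\end{proof}

Call a randomized algorithm \emph{bold} if, in every round, it answers $0$ with
probability at least some fixed $\gamma>0$, whatever its earlier random choices
were.

\begin{lemma}\label{lem:iid}
For large $m$, there is a bold algorithm that ignores its input and wins with
probability at least $\gamma\rho^m/\sqrt m$ on every $x\in\{0,1\}^m$ with
$|D|\le m^{0.6}$.
\end{lemma}

\begin{proof}
Choose an integer $j$ with $|j|\le m^{0.2}$, with probability proportional to
$e^{-\gamma'j^2}$. Then answer $1$ independently with probability
$q=p+j/\sqrt m$ in each round.

Since $k(x)=pm+O(|D|+1)$, some $j=O(|D|/\sqrt m+1)$ satisfies
$|qm-k(x)|\le\sqrt m$. Given this $j$, the output has weight $k(x)$ with
probability at least $\gamma/\sqrt m$, and it is uniform given its weight. If
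$\gamma'$ is small enough, the factor $e^{\gamma D^2/m}$ in
Lemma~\ref{lem:block} pays for the choice of $j$.
\end{proof}

For $x\in\{0,1\}^n$, let $D_m$ be the number of ones among the last $m$ bits,
minus $\pi m$. Put $\eps=\nu/50<0.01$. Let $\ell(x)$ be the largest $m$ with
$|D_m|>m^{1/2+\eps}$, or $0$ if there is none. We call $x$ \emph{regular} if
$\ell(x)<\ell_1$, where $\ell_1=\lceil(\ln n)^{1/\eps}\rceil$.

\begin{lemma}\label{lem:irregular}
There is a set of $O(\rho^{-n})$ outputs containing a winner for every string
that is not regular.
\end{lemma}

\begin{proof}
Choose a random split of the rounds into a prefix and a suffix, and a random
weight for each part. Output a uniformly random string with these weights. With
probability at least $(n+1)^{-3}$, the suffix has length $\ell(x)$ and both
weights are those of Lemma~\ref{lem:block}. Since $\ell(x)^{2\eps}\ge\ln^2n$, the
probability of winning is at least
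$\gamma(n+1)^{-3}\rho^ne^{\gamma\ln^2n}\ge n\rho^n$. Now use
Remark~\ref{rem:sample}.
\end{proof}

\section{Advice Complexity of \ASG}\label{sec:asg}

\subsection{Using Random Sampling}

Plain sampling gives a bound for the whole class.

\begin{theorem}\label{thm:all}
Every problem in \AOC\ has $f(n,c)\le B(n,c)+\frac32\log n+O(1)$.
\end{theorem}

\begin{proof}
Apply Remark~\ref{rem:sample} to the algorithm of Lemma~\ref{lem:iid} and the at
most $2^n$ regular targets. Lemma~\ref{lem:irregular} covers the other targets.
\end{proof}

The union bound costs a factor $n$. We can avoid this by sampling in phases,
since a late phase only has to deal with the targets that are still possible.

\begin{lemma}\label{lem:round}
Consider a set of inputs of length $n$ to a problem in \AOC. Let $R$ be a
randomized algorithm that ignores the input or, if the problem is \ASGk, may use
the history. Let $n=m_0>m_1>\dots>m_J=0$, and let phase $j$ consist of rounds
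$n-m_j+1,\dots,n-m_{j+1}$. Suppose that:
\begin{enumerate}
\item $R$ wins on each target with probability at least $\delta$.
\item For $0<j<J$, given any outcome of its random choices before phase $j$, $R$
wins on each target with probability at most $\beta_j$. Put $\beta_J=1$.
\item The information available at the start of phase $j$ is consistent with at
most $M_j$ targets.
\end{enumerate}
Then $\lceil K/\delta\rceil$ strategies serve these inputs, where
$K=1+2\bigl(\sum_{j<J}\sqrt{\beta_{j+1}\ln(2M_j)}\bigr)^2$.
\end{lemma}

\begin{proof}
Run $\lceil K/\delta\rceil$ copies of $R$. At the start of each phase, we fix the
random bits that all copies use in that phase. Let $Z_j(x)$ be the sum, over the
copies, of the probability of winning on $x$ given the bits fixed before phase
$j$. Then $Z_0(x)\ge K$.

If the bits for phase $j$ are random, $Z_{j+1}(x)$ is a sum of independent
variables in $[0,\beta_{j+1}]$ with total mean $Z_j(x)$. Put
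$a_j=\sqrt{2\beta_{j+1}\ln(2M_j)}$. By Chernoff's inequality and a union bound,
some choice of bits gives $Z_{j+1}(x)\ge Z_j(x)-a_j\sqrt{Z_j(x)}$ for all targets
$x$ that are still possible. This implies
$\sqrt{Z_{j+1}(x)}\ge\sqrt{Z_j(x)}-a_j$. Since $\sqrt K>\sum a_j$, the true target
has $Z_J(x)>0$, which means that some copy wins.

The bits are fixed using only information already revealed. Hence each copy can
compute them, and is a strategy.
\end{proof}

For known history, this reduces the task to finding a good randomized algorithm
for all but the last few rounds.

\begin{lemma}\label{lem:prefix}
Let $\kappa\ge0$ and $\ell_0$ be constants. Suppose that, for large $n$ and
$\ell_0\le\ell\le\ell_1$, some bold algorithm for the first $n-\ell$ rounds of
\ASGk\ wins on $x_1\dots x_{n-\ell}$ with probability at least
$\gamma\rho^{n-\ell}n^{-\kappa}\ell^{-2}$ whenever $\ell(x)\le\ell$. Then
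$f(n,c)\le B(n,c)+\kappa\log n+O(1)$.
\end{lemma}

\begin{proof}
We may assume that $\ell_0$ is large and, by Lemma~\ref{lem:irregular}, that $x$
is regular. Consider the strings with $\max\{\ell(x),\ell_0\}=\ell$. Since
$|D_\ell-D_{\ell+1}|\le1$, they satisfy
\begin{equation}\label{eq:typical}
|D_m|\le2m^{1/2+\eps}\qquad\text{for all }m\ge\ell .
\end{equation}
In the last $\ell$ rounds, let the algorithm choose a random weight and then a
random string of that weight. By Lemma~\ref{lem:block}, it now wins with
probability at least
$\delta=\gamma\rho^nn^{-\kappa}\ell^{-3}\exp(\gamma\ell^{2\eps})$. For
$\ell=\ell_0$, the last factor is just a constant.

Apply Lemma~\ref{lem:round} with $m_j=2^{J-j}\ell$ for $0<j<J$, where $J$ is such
that $n/2\le m_1<n$. Known history gives $M_j=2^{m_j}$. By~\eqref{eq:typical},
there are at least $\pi m_j/4$ ones in positions $n-m_j+1,\dots,n-\ell$. The
algorithm is bold and must answer $1$ in all of these, so we can take
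$\beta_j=e^{-\gamma m_j}$. Thus $K=O(\ell)$, and
$O(\rho^{-n}n^\kappa\ell^4\exp(-\gamma\ell^{2\eps}))$ strategies serve these
strings. The sum over $\ell$ is $O(\rho^{-n}n^\kappa)$.
\end{proof}

\subsection{An Algorithm for \mink}

\begin{theorem}\label{thm:minup}
For \mink, $f(n,c)\le B(n,c)+\frac12\log n+O(1)$.
\end{theorem}

\begin{proof}
By~\eqref{eq:typical}, Lemma~\ref{lem:iid} applies to the first $n-\ell$ rounds.
Use Lemma~\ref{lem:prefix} with $\kappa=\frac12$.
\end{proof}

\subsection{An Algorithm for \maxk}\label{sec:steer}

For maximization, we steer the margin. The aim is to keep its suitably weighted
distribution close to a narrow Gaussian whose center, $E_i$, is computed from the
history.

Let $s=c(c-1)\tau$, so that $s/v=\eta/(1-\eta)$. Put
\[
m_i=n-i,\qquad \Sigma_i=m_i^{0.9},\qquad \Gamma_i=sm_i+\Sigma_i .
\]
Define $\mu_i>0$ and $\omega_i$ by
\begin{equation}\label{eq:mu}
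v\mu_i^2+2s\mu_i=\Gamma_{i-1}-\Gamma_i,\qquad
\omega_i\Gamma_i=s\mu_i+v\mu_i^2 .
\end{equation}
The positive root of $v\mu^2+2s\mu=s$ is
$\sqrt\eta/(1+\sqrt\eta)=\frac12-\nu$. Consequently,
\begin{equation}\label{eq:asym}
\mu_i=\tfrac12-\nu+O(m_i^{-0.1}),\quad
\frac{v\mu_i^2}{2\Gamma_i}=\frac\nu{m_i}+O(m_i^{-1.1}),\quad
\omega_i=\frac{1/2+\nu}{m_i}+O(m_i^{-1.1}).
\end{equation}
Let $i_0=\lceil2n^{0.9}/s\rceil$ and $E_{i_0}=0$. For $i>i_0$ and $b\in\{0,1\}$,
put
\[
E_i^b=(1-\omega_i)E_{i-1}+\mu_i(b-\pi),\qquad E_i=E_i^{x_i}.
\]
Finally, define the profile
\[
\Phi_i(w,E)=m_i^{\nu}\,\Sigma_i^{-1/2}
\exp\Bigl(-\frac{(w-E)^2}{2\Sigma_i}+\frac{E^2}{2\Gamma_i}\Bigr).
\]
The following calculation is carried out in Appendix~\ref{app:profile}. Its
constants do not depend on $\ell_0$, provided that $\ell_0$ is large.

\begin{lemma}\label{lem:profile}
Suppose that $\ell\ge\ell_0$, $\ell(x)\le\ell$ and $i_0<i\le n-\ell$. Then
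$E_i=O(m_i^{0.51})$. Moreover, for $|w|\le2m_i^{0.55}$,
\begin{multline*}
c\tau\,\Phi_i(w+c-1,E_i^0)+\rho\,\Phi_i(w,E_i^1)-(c-1)\tau\,\Phi_i(w+c,E_i^1)\\
=\bigl(1+O(m_i^{-1.05})\bigr)\,\Phi_{i-1}(w,E_{i-1}),
\end{multline*}
and each of the three values of $\Phi_i$ is
$(1+O(m_i^{-0.35}))\,\Phi_{i-1}(w,E_{i-1})$.
\end{lemma}

\begin{theorem}\label{thm:maxup}
For \maxk, $f(n,c)\le B(n,c)+\nu\log n+O(1)$.
\end{theorem}

\begin{proof}
We construct the algorithm required by Lemma~\ref{lem:prefix}, with $\kappa=\nu$
and a large $\ell_0$. Put $N=n-\ell$.

\emph{The algorithm.} Choose an offset $a\in\{-\ell,\dots,\ell\}$ uniformly. In
the first $i_0$ rounds, answer $0$ independently with probability $\tau$. In
round $i>i_0$, let $w=h_{i-1}-a$, and answer $0$ with probability
\[
q_i(w)=1-\rho\,\frac{\Phi_i(w,E_i^1)}{\Phi_{i-1}(w,E_{i-1})}.
\]
If this number is below $\tau/2$, use $\tau$ instead. The algorithm is bold. By
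Lemma~\ref{lem:profile}, the exception does not occur when $\ell(x)\le\ell$ and
$|w|\le2m_i^{0.55}$.

\emph{The weighted distribution.} Fix $x$ with $\ell(x)\le\ell$. This fixes the
$E_i$. The margin $h_i$ lies in the lattice $c\mathbb Z-\nz{x_1\dots x_i}$. Let
$h^*$ be the point of this lattice in $[0,c)$ for $i=N$. Condition on an offset
$a$ for which $w_N=h^*-a$ is within distance $1$ of $E_N$. Such an offset exists,
since $E_N=O(\ell^{0.51})$. For $w+a$ in the lattice at time $i$, define
\[
\phi_i(w)=\rho^{-i}\theta^{\,w+a}
\Pr[x_1\dots x_i\sq y_1\dots y_i,\ h_i=w+a],\qquad
\psi_i(w)=\frac{\phi_i(w)}{\Phi_i(w,E_i)} .
\]
We will show that $\psi_N(w_N)\ge\gamma n^{-\nu}$. This suffices: we have
$\Phi_N(w_N,E_N)\ge\gamma\ell^{-1/2}$, and the offset has probability
$1/(2\ell+1)$, so the algorithm wins with probability at least
$\gamma\rho^Nn^{-\nu}\ell^{-2}$.

Call $w$ \emph{central} at time $i$ if $|w|\le m_i^{0.55}$.

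\emph{The first $i_0$ rounds.} Let $u=\nz{x_1\dots x_{i_0}}$. A direct
calculation gives $\phi_{i_0}(cz-u-a)=\bin(z;u,1/c)$. By~\eqref{eq:typical},
$u\sim c\tau i_0$. Thus, as a distribution of $w$, $\phi_{i_0}$ has mean $-a$ and
variance $(c-1)u\sim2n^{0.9}$. Since $n^{0.55}=o(u^{2/3})$, the de
Moivre--Laplace theorem gives
$\phi_{i_0}(w)\ge\gamma n^{-0.45}\exp(-w^2/(2n^{0.9}))$ for central $w$. Hence
\begin{equation}\label{eq:start}
\psi_{i_0}(w)\ge\gamma n^{-\nu}\qquad\text{for all central }w .
\end{equation}

\emph{The later rounds.} Let $w$ be central at time $i>i_0$. If $x_i=1$, then
$\phi_i(w)=\rho^{-1}(1-q_i(w))\phi_{i-1}(w)$, so $\psi_i(w)=\psi_{i-1}(w)$. If
$x_i=0$, then
\[
\phi_i(w)=\frac{1-q_i(w+1)}{\theta\rho}\,\phi_{i-1}(w+1)
+\frac{q_i(w+1-c)}{c\tau}\,\phi_{i-1}(w+1-c).
\]
That is, $\psi_i(w)=A\,\psi_{i-1}(w+1)+A'\,\psi_{i-1}(w+1-c)$ with $A,A'>0$,
where
\[
A=\frac{\Phi_i(w+1,E_i^1)}{\theta\,\Phi_i(w,E_i^0)},\qquad
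A'=\frac{\Phi_{i-1}(w+1-c,E_{i-1})-\rho\,\Phi_i(w+1-c,E_i^1)}
{c\tau\,\Phi_i(w,E_i^0)} .
\]
Lemma~\ref{lem:profile}, applied at $w+1-c$, gives $A+A'=1+O(m_i^{-1.05})$. Since
$E_i^1=E_i^0+\mu_i$, we also have
\begin{equation}\label{eq:A}
A=\Bigl(1-\frac1c\Bigr)
\exp\Bigl(-(1-\mu_i)\frac{w-E_i}{\Sigma_i}+O(m_i^{-0.49})\Bigr).
\end{equation}

\emph{A walk backward in time.} Start at $w_N$. From a central point $w_i$, move
to $w_{i-1}=w_i$ if $x_i=1$. If $x_i=0$, move to $w_i+1$ or to $w_i+1-c$, with
probabilities proportional to $A$ and $A'$. Stop at time $i_0$ or at the first
point that is not central. The product of the factors $1-Cm_i^{-1.05}$ is bounded
away from zero. So, by~\eqref{eq:start}, it remains to prove that the walk stays
central with probability at least $\frac12$.

By~\eqref{eq:A}, $\mu_i<\frac23$ and $E_i=O(m_i^{0.51})$, the mean of a step is
non-positive when $w_i\ge m_i^{0.52}$ and non-negative when
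$w_i\le-m_i^{0.52}$. Suppose that the walk exits at time $i$, say with
$w_i>m_i^{0.55}$. Let $j>i$ be the smallest index with $w_j<m_j^{0.52}$. It exists
because $w_N=O(\ell^{0.51})$. The steps from times $j-1,\dots,i+1$ have
non-positive mean, yet they raise the position by at least $m_i^{0.55}/2$. Hence
the martingale part of the walk moves by this much in at most $m_i$ steps. By
Azuma's inequality and a union bound over $i$ and $j$, the probability of an exit
is at most $\sum_{m\ge\ell_0}2m\exp(-\gamma m^{0.1})\le\frac12$.
\end{proof}

\subsection{Lower Bounds}

In the graph problems, a wrong guess need not make the output infeasible. We
therefore prove the lower bound for a relaxed goal. Fix $\alpha\ge0$. A strategy
for \ASGk\ \emph{nearly wins} on $x$ if $h_n\ge-\alpha$ and, after any round with
$x_i=1$ and $y_i=0$, it answers only $1$.

\begin{theorem}\label{thm:lower}
Let $\kappa=\frac12$ for minimization and $\kappa=\nu$ for maximization. If every
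$x\in\{0,1\}^n$ is nearly won by some member of a family of strategies, then the
family has at least $\gamma\rho^{-n}n^\kappa$ members. In particular, a
$c$-competitive algorithm for \ASGk\ reads at least
$B(n,c)+\kappa\log n-O(1)$ bits.
\end{theorem}

\begin{proof}
Put $\zeta=0$ for minimization and $\zeta=\sqrt\eta$ for maximization. Let
$\lambda=1/(1+\zeta)$, so that $\kappa=\lambda-\frac12$. We assign weights to the
strings and compare the total weight with the weight that one strategy can nearly
win.

\emph{Step 1: the weights.} In this proof, $m_i=n-i+m_*$, where $m_*$ is a large
constant. Define $E_0=0$ and
\[
Y_i=\frac{E_i}{m_i},\qquad E_i=E_{i-1}-\lambda Y_{i-1}+x_i-\pi,\qquad
F_i=\exp\Bigl(-\frac{\lambda(1-\lambda)}{2v}\sum_{j<i}Y_j^2\Bigr).
\]
Let $\cE_i$ be the event that $|Y_j|\le m_j^{-0.4}$ for all $j\le i$. A string in
$\cE_n$ has weight $P(x)F_n(x)$, and all other strings have weight zero.

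Let $Q$ be the distribution under which $x_i=1$ with conditional probability
$\pi-(1-\lambda)Y_{i-1}$ if $\cE_{i-1}$ holds, and $\pi$ otherwise. We have
\begin{equation}\label{eq:Y}
Y_i-Y_{i-1}=\frac{x_i-\pi+(1-\lambda)Y_{i-1}}{m_i}.
\end{equation}
Thus, until $\cE_i$ fails, $Y$ is a $Q$-martingale with increments at most
$1/m_i$. Azuma's inequality gives
$Q(\cE_n)\ge1-\sum_{m\ge m_*}2\exp(-m^{0.2}/4)\ge\frac12$. By Lemma~\ref{lem:LR}
in the appendix, $Q(x)\le Cn^{(1-\lambda)/2}P(x)F_n(x)$ on $\cE_n$. Therefore
\begin{equation}\label{eq:total}
\sum_{x\in\cE_n}P(x)F_n(x)\ge\gamma n^{-(1-\lambda)/2}.
\end{equation}

\emph{Step 2: the margin cannot be concentrated.} Fix a strategy. Let $\tP$ be
the distribution under which $x_i=0$ if the strategy answers $y_i=0$, and $x_i=1$
with probability $r$ if it answers $y_i=1$. By~\eqref{eq:tilt},
$P=\rho^i\theta^{-h_i}\tP$ on prefixes of length $i$ that the strategy answers
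feasibly. Put
\[
W_i=\sum_{j\le i}(x_j-ry_j),\qquad
X_i=\sum_{j\le i}(x_j-\pi)=E_i+\lambda\sum_{j<i}Y_j,\qquad
U_i=W_i-\zeta^2\lambda\sum_{j<i}Y_j .
\]
Then $W$ is a $\tP$-martingale. Checking a single round shows that
\begin{equation}\label{eq:h}
h_i=b\,(W_i-\zeta^2X_i)=b\,(U_i-\zeta^2E_i),
\end{equation}
where $b=c$ for minimization and $b=c/r$ for maximization. In the latter case,
the check uses $1-\eta=r/c$ and $c\eta\rho=c-1$.

Let $\sigma^2=(1-r)\pi$, which equals $\zeta^2v$ for maximization. For $t\ge0$
and real $a$, define
\[
\bar V_i=(1+\zeta)\sigma^2m_i+t,\qquad V_i=\bar V_i-(1-r)E_i,\qquad
G_i^{t,a}=\frac{\bar V_i^{(1-\lambda)/2}}{\sqrt{V_i}}
\exp\Bigl(-\frac{(U_i-a)^2}{2V_i}\Bigr).
\]
Lemma~\ref{lem:step} in the appendix shows that, on $\cE_{i-1}$,
\begin{equation}\label{eq:step}
\tE\bigl[F_iG_i^{t,a}\bigm|x_1,\dots,x_{i-1}\bigr]
\le F_{i-1}\bigl(G_{i-1}^{t,a}+C_1m_i^{-1.4}G_{i-1}^{t',a}\bigr),
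\end{equation}
where $t'=t+\bar V_{i-1}$ and $C_1$ does not depend on $m_*$, $t$ or $a$.

Let $S$ be the supremum of $\tE[\one_{\cE_i}F_iG_i^{t,a}]$ over all $i$, $t$ and
$a$. It is finite, since $G$ is bounded on $\cE_i$. We have
$G_0^{t,a}\le Cn^{-\lambda/2}$, so summing~\eqref{eq:step} gives
\[
S\le Cn^{-\lambda/2}+C_1S\sum_{m\ge m_*}m^{-1.4}\le Cn^{-\lambda/2}+S/2
\]
if $m_*$ is large. Hence $S=O(n^{-\lambda/2})$.

If $\cE_i$ holds and $d\le h_i<d+1$, then $|U_i-d/b|=O(m_i^{0.6})$
by~\eqref{eq:h}, and so $G_i^{0,d/b}\ge\exp(-Cm_i^{0.2})$. It follows that, for
every $i$ and every real $d$,
\begin{equation}\label{eq:anti}
\tE\bigl[\one_{\cE_i}F_i\,\one\{d\le h_i<d+1\}\bigr]
\le n^{-\lambda/2}\exp(Cm_i^{0.2}).
\end{equation}

\emph{Step 3: the weight nearly won.} Let $\bar h$ be the expected margin, under
$P$, of a single round in which the answer is $1$. Take logarithms and
expectations in~\eqref{eq:tilt} for such a round. This shows that
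$\ln\rho-\bar h\ln\theta$ is the relative entropy between Bernoulli$(\pi)$ and
Bernoulli$(r)$. Since $\pi\ne r$,
\begin{equation}\label{eq:safe}
\theta^{\bar h}/\rho<1 .
\end{equation}

Suppose that the strategy nearly wins on $x\in\cE_n$, and let $i$ be the length
of the longest prefix that it answers feasibly. All answers after round $i+1$ are
$1$. On $\cE_n$, we have $X_n-X_i=O(m_i^{0.6})$. Therefore
$h_i\ge d_i$, where $d_i=-\bar h\,(n-i)-Cm_i^{0.6}$. Using $F_n\le F_i$,
\eqref{eq:anti} and~\eqref{eq:safe}, the weight nearly won is at most
\begin{align*}
\sum_{i=0}^n\rho^i\,\tE\bigl[\one_{\cE_i}F_i\,\theta^{-h_i}\one\{h_i\ge d_i\}\bigr]
&\le\rho^nn^{-\lambda/2}\sum_{i=0}^n
\bigl(\theta^{\bar h}/\rho\bigr)^{n-i}\exp(Cm_i^{0.6})\\
&=O(\rho^nn^{-\lambda/2}).
\end{align*}
Comparing with~\eqref{eq:total}, the family has at least
$\gamma\rho^{-n}n^{\lambda-1/2}$ members.
\end{proof}

Without the history, no steering is possible.

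\begin{theorem}\label{thm:unknown}
A $c$-competitive algorithm for \minu\ or \maxu\ reads at least
$B(n,c)+\frac12\log n-O(1)$ bits.
\end{theorem}

\begin{proof}
For \minu, this follows from Theorem~\ref{thm:lower}. For \maxu, a strategy is a
fixed output $y$. The strings with $\no x\ge\pi n/2$ have $P$-measure at least
$\frac12$, and they need outputs with $\no y\ge\pi n/2$. For such a $y$, under
$\tP$, the margin is a constant plus a binomial variable with parameters $\no y$
and $r$. It takes each value with probability $O(n^{-1/2})$. By~\eqref{eq:tilt},
the strings $x\sq y$ with $h\ge-\alpha$ have $P$-measure $O(\rho^n/\sqrt n)$.
\end{proof}

\section{The Complexity Class \AOC}\label{sec:aoc}

In a graph problem, the requests do not reveal the past bits of the target.
However, it is enough that they leave few candidates shortly before the end.

\begin{lemma}\label{lem:few}
Consider a set of inputs with regular targets, for a problem in \AOC. Suppose
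that the first $n-\ell_1$ requests always leave at most $n^{O(\ell_1^2)}$
possible targets. Then $\rho^{-n}\sqrt n\,(\log n)^{O(1)}$ strategies serve these
inputs.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:round} to the algorithm of Lemma~\ref{lem:iid}, with
$(m_0,m_1,m_2)=(n,\ell_1,0)$ and $M_0=2^n$. A regular target has at least
$\pi\ell_1/2$ ones among its last $\ell_1$ bits, so we can take
$\beta_1=e^{-\gamma\ell_1}$. Then
$K=O(1+ne^{-\gamma\ell_1}+\ell_1^2\log n)=(\log n)^{O(1)}$.
\end{proof}

For \VC\ and \IS, we show that a graph whose target is far from a canonical
candidate is easy for another reason.

\begin{lemma}\label{lem:graphs}
\VC\ and \IS\ have $f(n,c)\le B(n,c)+\frac12\log n+O(\log\log n)$.
\end{lemma}

\begin{proof}
In both problems, an output is feasible exactly when its zeros form an
independent set. The zeros of the target $x$ form a maximum independent set
$I^*$. By Lemma~\ref{lem:irregular}, we may assume that $x$ is regular. Write
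$\ell=\ell_1$. Let $I'$ be a maximum independent set of the graph on the first
$n-\ell$ vertices, chosen by a fixed rule. Then $|I^*|-\ell\le|I'|\le|I^*|$.

\emph{Case 1: $|I^*\triangle I'|\le5\ell^2$.} These graphs are served by
Lemma~\ref{lem:few}.

\emph{Case 2: $|I^*\triangle I'|>5\ell^2$.} Then $|I'\setminus I^*|\ge2\ell^2$.
Every subset of $I'\setminus I^*$ has at least as many neighbors in
$I^*\setminus I'$ as it has elements, since otherwise an exchange would enlarge
$I^*$. By Hall's theorem, there is a matching of size at least $2\ell^2$ between
these two sets. Hence, for some $I\in\{I^*,I'\}$, at least $\ell^2$ vertices have
an \emph{earlier} neighbor in $I$.

Consider the following randomized algorithm. It chooses $z\in\{1,\dots,n\}$
uniformly and puts $q=z/n$. It answers $1$ on each vertex that has an earlier
neighbor answered $0$. On every other vertex, it answers $0$ with probability
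$q$. The output is always feasible.

Condition on $z=n-k(x)$. Any feasible output with $z$ zeros is then strictly
$c$-competitive. By regularity, $z/n\to1-p$ and $|I|/n\to1-\pi$, where
$0<1-p<1-\pi$. A given $z$-subset $Z$ of $I$ is the set of zeros of the output
with probability $q^z(1-q)^{n-z-d(Z)}$, where $d(Z)$ counts the vertices with an
earlier neighbor in $Z$. The average of $d(Z)$ is at least
$\ell^2z/|I|\ge\gamma\ell^2$. By Jensen's inequality, the algorithm succeeds with
probability at least
\[
\frac1n\binom{|I|}zq^z(1-q)^{n-z}e^{\gamma\ell^2}
\ge\frac{e^{\gamma\ell^2-C\ell}}{n(n+1)}\binom{|I^*|}z\Big/\binom nz
\ge n^2\rho^n .
\]
Here we used $\bin(z;n,z/n)\ge1/(n+1)$ and Lemma~\ref{lem:block}. There are at
most $2^{n^2}$ graphs, so by Remark~\ref{rem:sample}, $O(\rho^{-n})$ strategies
serve Case~2.
\end{proof}

The lower bounds use the graph $G_x$ of~\cite{HIMT,BFKM}. Its vertices are
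$v_1,\dots,v_n$, and $v_i$ is adjacent to all later vertices exactly when
$x_i=1$; there are no other edges. The request $v_i$ depends only on
$x_1,\dots,x_{i-1}$, so a strategy on these graphs is a strategy for \ASGk.

\subsection{\AOC-complete Minimization Problems}

\subsubsection{Online Vertex Cover}

\begin{theorem}\label{thm:vc}
For \VC,
\[
\tfrac12\log n-O(1)\le f(n,c)-B(n,c)\le\tfrac12\log n+O(\log\log n).
\]
\end{theorem}

\begin{proof}
The upper bound is Lemma~\ref{lem:graphs}. In $G_x$, the ones of $x$ form a vertex
cover. A feasible output that rejects some $v_i$ with $x_i=1$ accepts all later
vertices. Thus, a $c$-competitive output nearly wins on $x$, and
Theorem~\ref{thm:lower} applies.
\end{proof}

\subsubsection{Online Cycle Finding}

\begin{theorem}\label{thm:cf}
The bounds of Theorem~\ref{thm:vc} also hold for \CF.
\end{theorem}

\begin{proof}
For the upper bound, we may assume that the target is regular. It is then a
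shortest cycle, of length $t\ge\tau n/2$. Let $G'$ be the graph on the first
$n-\ell_1$ vertices. On the cycle, mark the vertices outside $G'$, their cycle
neighbors, and four more vertices spaced as evenly as possible.

Each arc between consecutive marks is a single edge or a path in $G'$ of length
less than $t/2$. Since $G'$ has no cycle shorter than $t$, such a path is the
unique shortest path in $G'$ between its ends. Hence the target is determined by
$G'$, the cyclic list of at most $3\ell_1+4$ marks, and one bit per arc. Now apply
Lemma~\ref{lem:few}.

For the lower bound, let $x\in\{0,1\}^{n-2}$ be non-zero, and put $x_0=1$. Present
$v_0,\dots,v_{n-1}$. Join each $v_i$, $i\ge1$, to the last earlier $v_j$ with
$x_j=1$, and also join $v_{n-1}$ to $v_0$. The only cycle consists of $v_0$,
$v_{n-1}$ and the vertices with $x_i=1$. So the answers on $v_1,\dots,v_{n-2}$
are feasible for $x$ and have margin at least $-2c-\alpha$. Add one strategy for
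the all-zero string, and apply Theorem~\ref{thm:lower}.
\end{proof}

\subsubsection{Online Dominating Set and Online Set Cover}

\begin{theorem}\label{thm:ds}
For \DS\ and \SC,
\[
\tfrac12\log n-O(1)\le f(n,c)-B(n,c)\le\tfrac32\log n+O(1).
\]
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:all}. Let $x\in\{0,1\}^{n-1}$. For \DS,
present $n-1$ isolated vertices and then a vertex adjacent to those with $x_i=0$.
For \SC, present $\{1\},\dots,\{n-1\}$ and then $\{n\}\cup\{i:x_i=0\}$. In both
cases, the optimum is $\no x+1$, and every request with $x_i=1$ must be accepted.
The first $n-1$ answers therefore form a $c$-competitive algorithm for \minu, and
Theorem~\ref{thm:unknown} applies.
\end{proof}

\subsection{\AOC-complete Maximization Problems}

\subsubsection{Online Independent Set}

The graphs $G_x$ only give the coefficient $\nu$. To reach $\frac12$, we let the
adversary turn random numbers of good vertices into bad ones near the end.

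\begin{theorem}\label{thm:is}
For \IS, $f(n,c)=B(n,c)+\frac12\log n\pm O(\log\log n)$.
\end{theorem}

\begin{proof}
The upper bound is Lemma~\ref{lem:graphs}. For the lower bound, let
$m_0=\lceil\sqrt n\rceil$ and $m_{j+1}=\lceil m_j^{2/3}\rceil$. Let $J$ be the
first index with $m_J\le\ln^6n$. Then $J=O(\log\log n)$ and $m_J\ge\ln^4n$. Let
$\delta>0$ be a small constant.

\emph{The input.} Draw $x$ from $P$. The adversary keeps a set $L$ of \emph{live}
vertices. The vertex $v_i$ is adjacent to all earlier vertices that are not live,
and it becomes live if $x_i=0$. After round $n-m_j$, for $0\le j<J$, the adversary
draws $K_j$ uniformly from $\{1,\dots,\lceil\delta m_j\rceil\}$. It then
\emph{demotes} $K_j$ uniformly random live vertices, that is, removes them from
$L$ (all of them, if there are fewer). The set $L$ is always independent.

Let $\mathcal T$ be the event that $|D_m|\le C_0m^{0.6}$ for all $m$. For a large
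constant $C_0$, Azuma's inequality gives $\Pr[\mathcal T]\ge\frac12$.

Fix a strategy, and let $S$ be its current set of accepted vertices. We may assume
that $S$ stays independent. Put $h=c|S|-|L|$. A $c$-competitive output has
$h\ge-\alpha$ at the end; call this \emph{success}. It suffices to prove that
\begin{equation}\label{eq:isgoal}
\Pr[\mathcal T\text{ and success}]\le\rho^nn^{-1/2}(\log n)^{O(1)}.
\end{equation}

\emph{Intact histories.} A \emph{history} records an initial sequence of rounds
and demotions. It is \emph{intact} if $S\subseteq L$ after each of these steps.
Once $S\not\subseteq L$, the strategy can accept no more vertices.

Suppose that $\mathcal T$ and success occur. Consider the longest intact history,
and suppose that it ends with $m$ rounds remaining and with value $h$. It has the
following properties.
\begin{enumerate}
\item[(a)] $h\ge(c\tau-2\delta)m-C(m^{0.6}+1)$. Indeed, afterward $|S|$ grows by
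at most $1$, while $c\tau m+O(m^{0.6})$ vertices become live and at most
$2\delta m$ are demoted.
\item[(b)] Just before each of its demotions, $|L|\ge\gamma n$ and
$c|S|-|L|\ge-C\sqrt n$. The latter holds because this quantity can grow by only
$O(m_0)$ afterward.
\item[(c)] From demotion $j$ to the end of the history, $X_i=\sum_{l\le i}(x_l-\pi)$
changes by $O(m_j^{0.6})$.
\end{enumerate}

Let $\tP$ be the distribution under which the rounds are as in Step~2 of
Theorem~\ref{thm:lower}, the $K_j$ are uniform, and the demoted vertices are drawn
from $L\setminus S$. Consider a demotion in an intact history satisfying~(b). The
ratio of its true probability to its $\tP$-probability is at most
\[
\Bigl(1-\frac{|S|}{|L|}\Bigr)^{K_j}
=\theta^{-K_j}\Bigl(1-\frac{c|S|-|L|}{(c-1)|L|}\Bigr)^{K_j}\le C\theta^{-K_j},
\]
since $K_j=O(\sqrt n)$. The demotion raises $c|S|-|L|$ by $K_j$. Together
with~\eqref{eq:tilt}, this shows that an intact history $H$ satisfying~(b) has
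\begin{equation}\label{eq:ishist}
\Pr[H]\le C^J\rho^{\,n-m}\theta^{-h}\,\tP(H).
\end{equation}

For maximization, $\bar h=-c\tau$. So, if $\delta$ is small, (a)
and~\eqref{eq:safe} give $\rho^{-m}\theta^{-h}\le Ce^{-\gamma m}$. We sum
\eqref{eq:ishist} over the $O(n)$ possible lengths of $H$. The histories with
$m\ge\ln^2n$ contribute $\rho^nn^{-\omega(1)}$, and so do those with $m<\ln^2n$
and $h\ge\ln^3n$.

\emph{The remaining histories.} These have one of $O(\ln^2n)$ lengths, include all
$J$ demotions, and end with $|h|\le\ln^3n$. Fix a length. Under $\tP$, the process
$W_i=\sum_{l\le i}(x_l-ry_l)$ is a martingale. By Azuma's inequality, except with
probability $n^{-\omega(1)}$, it changes by at most $m_j^{2/3}$ after demotion
$j$, for every $j<J$.

Let $h^{(j)}$ be the value of $c|S|-|L|$ just before demotion $j$. By~\eqref{eq:h}
and~(c), outside the exceptional event,
\[
|h^{(j)}+K_j|\le\ln^3n+O(m_j^{2/3})+\sum_{l>j}K_l\le Cm_{j+1}
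\qquad\text{for all }j<J .
\]
Given the past, $K_j$ meets this condition with probability at most
$Cm_{j+1}/m_j$. The product of these bounds is $C^Jm_J/m_0$. Since $C^J$ and $m_J$
are both $(\log n)^{O(1)}$, inequality~\eqref{eq:isgoal} follows
from~\eqref{eq:ishist}.
\end{proof}

\subsubsection{Online Disjoint Path Allocation}

\begin{theorem}\label{thm:dpa}
For \DPA,
\[
\nu\log n-O(1)\le f(n,c)-B(n,c)\le\tfrac12\log n+O(\log\log n).
\]
\end{theorem}

\begin{proof}
The problem is \IS\ on the conflict graph of the requests, so
Lemma~\ref{lem:graphs} gives the upper bound.

For the lower bound, use the instance of~\cite{BKKKM} on a path with $2^n$ edges.
Request $i$ has length $2^{n-i}$, and the first request starts at the left end of
the path. Request $i+1$ starts at the left end of request $i$ if $x_i=1$, and at
its right end otherwise. The conflict graph is $G_x$. The zeros of $x$ are
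independent, and nothing can be accepted after a request with $x_i=1$ has been
accepted. Thus, a $c$-competitive output nearly wins on $x$, and
Theorem~\ref{thm:lower} applies.
\end{proof}

\section{Conclusion and Open Problems}

We collect Theorems~\ref{thm:all}--\ref{thm:dpa} in one statement.

\begin{theorem}\label{thm:summary}
Fix $c>1$, and let $\nu$ be as in~\eqref{eq:nu}. Then $f(n,c)-B(n,c)$ satisfies
the following bounds. The lower bounds also hold for algorithms that are
$c$-competitive with an additive constant.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\upshape
\begin{tabular}{lll}
\hline
Problem & Lower bound & Upper bound\\
\hline
\mink & $\frac12\log n-O(1)$ & $\frac12\log n+O(1)$\\
\maxk & $\nu\log n-O(1)$ & $\nu\log n+O(1)$\\
\VC, \CF & $\frac12\log n-O(1)$ & $\frac12\log n+O(\log\log n)$\\
\IS & $\frac12\log n-O(\log\log n)$ & $\frac12\log n+O(\log\log n)$\\
\DPA & $\nu\log n-O(1)$ & $\frac12\log n+O(\log\log n)$\\
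\DS, \SC & $\frac12\log n-O(1)$ & $\frac32\log n+O(1)$\\
\minu, \maxu & $\frac12\log n-O(1)$ & $\frac32\log n+O(1)$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

The coefficient of $\log n$ remains open in the last three rows. In the last two,
the gap is the factor $n$ lost in the union bound of Theorem~\ref{thm:all}. This
is the logarithmic factor in the Erd\H os--Spencer bound~\cite{ES} for covering
designs whose three parameters grow linearly. For Tur\'an systems with a bounded
gap between the set sizes, the corresponding factor can be removed; see
\cite{GKPW} and its references. We do not know whether that is possible in the
linear range.

It would also be interesting to decide whether the $\log\log n$ terms are
necessary, to let $c$ depend on $n$, and to find the logarithmic term when a
single algorithm must be optimal for all $n$ at once.

\begin{thebibliography}{99}

\bibitem{AZ}
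Armstrong, S.N., Zeitouni, O.: Local asymptotics for controlled martingales.
arXiv:1402.2402 (2014)

\bibitem{BKKKM}
B\"ockenhauer, H.J., Komm, D., Kr\'alovi\v c, R., Kr\'alovi\v c, R., M\"omke, T.:
On the advice complexity of online problems. In: Proc.\ ISAAC, LNCS 5878,
331--340 (2009)

\bibitem{Bol}
Bolthausen, E.: Exact convergence rates in some martingale central limit theorems.
Ann.\ Probab.\ \textbf{10}, 672--688 (1982)

\bibitem{BFKM}
Boyar, J., Favrholdt, L.M., Kudahl, C., Mikkelsen, J.W.: The advice complexity of
a class of hard online problems. arXiv:1408.7033 (2014)

\bibitem{weighted}
Boyar, J., Favrholdt, L.M., Kudahl, C., Mikkelsen, J.W.: Weighted online problems
with advice. arXiv:1606.05210 (2016)

\bibitem{CE}
Cooper, J.N., Ellis, R.B.: Linearly bounded liars, adaptive covering codes, and
deterministic random walks. arXiv:0909.0029 (2009)

\bibitem{EM}
Eldan, R., Mikulincer, D.: Stability of the Shannon--Stam inequality via the
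F\"ollmer process. Probab.\ Theory Related Fields \textbf{177}, 891--922 (2020)

\bibitem{ES}
Erd\H os, P., Spencer, J.: Probabilistic Methods in Combinatorics. Academic Press
(1974)

\bibitem{GKPW}
Gao, J., Kuang, P., Pikhurko, O., Wang, Y.: An improved bound on the minimum size
of Tur\'an $(r+1,r)$-systems. arXiv:2608.23967 (2026)

\bibitem{GPZ}
Gurel-Gurevich, O., Peres, Y., Zeitouni, O.: Localization for controlled random
walks and martingales. arXiv:1309.4512 (2013)

\bibitem{HIMT}
Halld\'orsson, M.M., Iwama, K., Miyazaki, S., Taketomi, S.: Online independent
sets. Theor.\ Comput.\ Sci.\ \textbf{289}(2), 953--962 (2002)

\bibitem{KKKK}
Komm, D., Kr\'alovi\v c, R., Kr\'alovi\v c, R., Kudahl, C.: Advice complexity of
the online induced subgraph problem. arXiv:1512.05996 (2015)

\bibitem{Tan}
Tan, V.Y.F.: Third-order asymptotics for fixed-length lossy compression of
discrete memoryless sources. arXiv:2611.13573 (2026)

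\end{thebibliography}

\appendix
\section{Calculations for the Advice Complexity Bounds}

\subsection{The Profile for \maxk}\label{app:profile}

We use the notation of Section~\ref{sec:steer}.

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
\emph{The center.} We have $E_i=\sum_{j=i_0+1}^ie_j(x_j-\pi)$, where
$e_j=\mu_j\prod_{l=j+1}^i(1-\omega_l)$. By~\eqref{eq:asym},
$e_j=O((m_i/m_j)^{1/2+\nu})$. By~\eqref{eq:mu}, $\mu_{j+1}-\mu_j=O(m_j^{-1.1})$,
and so $e_{j+1}-e_j=O(e_j/m_j)$. Write $x_j-\pi=D_{m_{j-1}}-D_{m_j}$ and sum by
parts. Using~\eqref{eq:typical} and $\eps<\nu$, we get
\[
|E_i|\le Cm_i^{1/2+\eps}+Cm_i^{1/2+\nu}\sum_{m\ge m_i}m^{-1-\nu+\eps}
=O(m_i^{1/2+\eps}).
\]

\emph{The recursion.} Drop the index $i$ from $m,\Sigma,\Gamma,\mu,\omega$. Put
$E=E_{i-1}$ and $e=\Sigma_{i-1}-\Sigma_i=O(m^{-0.1})$. Let $\langle\cdot\rangle$
denote the signed average in which the pair $(\Delta,\chi)$ takes the values
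\[
(c-1,\,-\pi),\qquad(0,\,1-\pi),\qquad(c,\,1-\pi)
\]
with weights $c\tau$, $\rho$ and $-(c-1)\tau$. The weights sum to $1$, and
\[
\langle\Delta\rangle=\langle\chi\rangle=0,\qquad
\langle\Delta^2\rangle=\langle\Delta\chi\rangle=-s,\qquad
\langle\chi^2\rangle=v .
\]
Put $U=\Delta-\mu\chi$ and $V=\mu\chi$. By~\eqref{eq:mu},
\[
\langle U^2\rangle=e,\qquad\langle UV\rangle=-\omega\Gamma,\qquad
\langle V^2\rangle=v\mu^2 .
\]
We must estimate $\langle e^L\rangle$, where
\[
L=\ln\Phi_i(w+\Delta,\,E+V-\omega E)-\ln\Phi_{i-1}(w,E).
\]
Let $a_1=(w-E)/\Sigma=O(m^{-0.35})$ and $a_2=E/\Gamma=O(m^{-0.49})$. Expanding the
two quadratic terms and the prefactor gives $L=L_1+L_2+O(m^{-1.3})$, where
\begin{align*}
L_1&=-a_1U+a_2V=O(m^{-0.35}),\\
L_2&=-\frac\nu m+\frac{e-U^2}{2\Sigma}+\frac{V^2}{2\Gamma}-\frac e2a_1^2
-\omega\Gamma(a_1a_2+a_2^2)+\frac{s+e}2a_2^2=O(m^{-0.8}).
\end{align*}
In particular, $L=O(m^{-0.35})$, which is the last claim of the lemma. Next,
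$\langle L_1\rangle=0$, so
\[
\langle e^L\rangle=1+\langle L_2\rangle+\tfrac12\langle L_1^2\rangle+O(m^{-1.05}),
\qquad
\tfrac12\langle L_1^2\rangle=\frac e2a_1^2+\omega\Gamma a_1a_2+\frac{v\mu^2}2a_2^2 .
\]
The terms in $a_1^2$ and in $a_1a_2$ cancel. The coefficient of $a_2^2$ is
$-\omega\Gamma+(s+e+v\mu^2)/2$, which is zero by~\eqref{eq:mu}. What remains is
$-\nu/m+v\mu^2/(2\Gamma)$, which is $O(m^{-1.1})$ by~\eqref{eq:asym}.
\end{proof}

\subsection{The Weights in the Lower Bound}

In the rest of the appendix, we use the notation of the proof of
Theorem~\ref{thm:lower}.

\begin{lemma}\label{lem:LR}
For $x\in\cE_n$, we have
$\ln(Q(x)/P(x))=\ln F_n+\frac{1-\lambda}2\ln n+O(1)$.
\end{lemma}

\begin{proof}
Write $\chi=x_i-\pi$ and $Y=Y_{i-1}$. All sums are over $1\le i\le n$.
By~\eqref{eq:Y} and $|Y|\le m_i^{-0.4}$,
\begin{align*}
Y_i-Y_{i-1}&=\chi/m_i+O(m_i^{-1.4}),\\
m_iY_i^2-m_{i-1}Y_{i-1}^2&=2Y\chi+(1-2\lambda)Y^2+\chi^2/m_i+O(m_i^{-1.4}),\\
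m_iY_i^3-m_{i-1}Y_{i-1}^3&=3Y^2\chi+O(m_i^{-1.2}).
\end{align*}
Each left-hand side sums to $O(1)$. The first and third lines therefore give
$\sum\chi/m_i=O(1)$ and $\sum Y^2\chi=O(1)$. Using $\chi^2=v+(1-2\pi)\chi$ and the
second line, we obtain
\[
\sum Y^2\chi^2=v\sum Y^2+O(1),\qquad
\sum Y\chi=\bigl(\lambda-\tfrac12\bigr)\sum Y^2-\frac v2\ln n+O(1).
\]
Since $\sum|Y|^3=O(1)$, it follows that
\begin{align*}
\ln\frac{Q(x)}{P(x)}=\sum\ln\Bigl(1-\frac{(1-\lambda)Y\chi}v\Bigr)
&=-\frac{1-\lambda}v\sum Y\chi-\frac{(1-\lambda)^2}{2v^2}\sum Y^2\chi^2+O(1)\\
&=-\frac{\lambda(1-\lambda)}{2v}\sum Y^2+\frac{1-\lambda}2\ln n+O(1).\qedhere
\end{align*}
\end{proof}

\subsection{One Round of the Lower Bound}

\begin{lemma}\label{lem:step}
Inequality~\eqref{eq:step} holds for all sufficiently large $m_*$, with $C_1$
depending only on $c$.
\end{lemma}

\begin{proof}
Condition on $x_1,\dots,x_{i-1}$, and suppose that $\cE_{i-1}$ holds. Write
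$m=m_i$, $Y=Y_{i-1}$, $u=U_{i-1}-a$, $V=V_{i-1}$, $\bar V=\bar V_{i-1}$ and
$z=u/V$. Then $\bar V\ge\gamma m$ and $V=(1+O(m^{-0.4}))\bar V$. Let
\[
g(u,V)=V^{-1/2}e^{-u^2/(2V)},\qquad g^*=\bar V^{-1/2}e^{-u^2/(3\bar V)} .
\]
We have $\partial_ug=-zg$ and $2\partial_Vg=\partial_u^2g=(z^2-1/V)g$. Within
bounded distance of $(u,V)$, we also have
$|\partial_u^j\partial_V^kg|\le C\bar V^{-j/2-k}g^*$ for $j+k\le3$.

The increments in round $i$ are
\[
\Delta U=x_i-ry_i-\zeta^2\lambda Y,\qquad
\Delta V=-\zeta\sigma^2-(1-r)x_i+(1-r)\lambda Y .
\]
Whichever answer the strategy gives, $x_i-ry_i$ has mean $0$ and variance
$(1-r)\tE x_i$ under $\tP$. Hence
\[
\tE\,\Delta U=-\zeta^2\lambda Y,\qquad
\tE\bigl[(\Delta U)^2+\Delta V\bigr]=-\zeta\sigma^2+O(m^{-0.4}).
\]
By Taylor's theorem,
\[
\tE\,g(u+\Delta U,V+\Delta V)
=g(u,V)\Bigl(1+\zeta^2\lambda Yz-\frac{\zeta\sigma^2}2\Bigl(z^2-\frac1V\Bigr)\Bigr)
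+O(m^{-1.4}g^*).
\]
Since $1-\lambda=\zeta\lambda$, the other two factors satisfy
\[
\frac{F_i}{F_{i-1}}=1-\frac{\zeta\lambda^2}{2v}Y^2+O(m^{-1.6}),\qquad
\Bigl(\frac{\bar V_i}{\bar V}\Bigr)^{(1-\lambda)/2}
=1-\frac{\zeta\sigma^2}{2\bar V}+O(m^{-2}).
\]
Multiply the three expressions. We have $1/V-1/\bar V=O(m^{-1.4})$, and
$\zeta\sigma^2=\zeta^3v$ for both minimization and maximization. The result is
\[
\frac{\tE[F_iG_i^{t,a}]}{F_{i-1}}
=G_{i-1}^{t,a}\Bigl(1-\frac\zeta{2v}(\lambda Y-\zeta vz)^2\Bigr)
+O\bigl(m^{-1.4}\bar V^{(1-\lambda)/2}g^*\bigr).
\]
The square can be dropped. Replacing $t$ by $t'$ doubles $\bar V$ and makes $V$ at
least $\frac32\bar V$, so $\bar V^{(1-\lambda)/2}g^*\le CG_{i-1}^{t',a}$.
\end{proof}

\end{document}
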